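\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pay}{\mathit{pay}}
\newcommand{\best}{\mathit{best}}
\newcommand{\val}{\mathit{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{The Complexity of Approximate Stationary Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the {\em constrained-existence\/} problem for stationary Nash equilibria in multiplayer stochastic games: is there an equilibrium in which no player uses memory and the payoff of each player lies in a given interval? The exact problem is complete for the existential theory of the reals. In the {\em approximate\/} problem, one only has to distinguish games that have such an equilibrium from games that have none even when all the conditions are relaxed by $\eps$. For turn-based games with terminal rewards, this problem was known to be NP-hard and to belong to $\mathrm{NP}^{\mathrm{NP}}$. We show that it is NP-complete. The upper bound holds for concurrent games with any number of players, for $\eps$ given in binary, and for reachability, safety, parity, Rabin, Streett, discounted, and mean-payoff objectives. We then study how large an error is needed in order to make the problem easy. For turn-based $k$-player games with terminal reachability objectives and lower bounds on the payoffs, it is NP-complete for every fixed $\eps<1-\frac1k$, and is in PTIME for $\eps\geq 1-\frac1{k+1}$. Finally, we show that in concurrent parity games, the problem is NP-complete even without constraints.
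\end{abstract}

\section{Introduction}
\label{intro}

{\em Stochastic games\/} model systems in which several agents, each with a goal of its own, interact in the presence of chance~\cite{Sha53}. In every round the players choose actions, and these determine a distribution on the next state. A profile of strategies is a {\em Nash equilibrium\/} (NE, for short) if no player can increase her expected payoff by changing her strategy alone. It is an {\em $\eps$-NE\/} if no player can increase it by more than~$\eps$.

In the design of multi-agent systems, an arbitrary equilibrium is of little use, as it may be one in which everybody loses. This leads to the {\em constrained-existence\/} problem, which asks for an NE in which the payoff of each player lies in a given interval. For general strategies, the problem is undecidable already in turn-based games~\cite{UW11}. It becomes decidable when we look for {\em stationary\/} strategies, namely ones that randomize but depend only on the current state. Ummels and Wojtczak showed that it is then NP-hard and in PSPACE~\cite{UW11}, and Hansen and S{\o}lvsten showed that it is complete for the existential theory of the reals~\cite{HS20}.

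Exact equilibria may involve irrational probabilities, and in applications a small error does no harm. Asadi, Brice, Chatterjee, and Thejaswini therefore introduced an {\em approximate\/} version of the problem~\cite{ABCT25}. There, the answer should be ``yes'' if some stationary NE satisfies the constraints, and should be ``no'' if no stationary $\eps$-NE satisfies them up to $\eps$. For turn-based games with terminal rewards, they proved that the problem is NP-hard and is in $\mathrm{NP}^{\mathrm{NP}}$, and its exact complexity remained open.\footnote{Without the restriction to stationary strategies, the approximate problem is PSPACE-hard already for turn-based stopping games~\cite{BHT26}.}

It is tempting to guess a profile and check it by linear programming. Indeed, once the strategies of the others are fixed, each player faces a Markov decision process (MDP, for short). The trouble is that good stationary strategies may need doubly-exponentially small probabilities~\cite{HKM09,ABCT25}, and these cannot be written down in binary. Frederiksen and Miltersen suggested writing them in floating-point notation, and showed how to evaluate Markov chains that are given in this way~\cite{FM13}. For an MDP, one then goes over all the pure stationary strategies, using an NP oracle. This is the source of the oracle in~\cite{ABCT25}, and a similar approach was taken for bounded-memory equilibria in~\cite{BIT24}.

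For the value of a two-player zero-sum game, the oracle has recently been removed. Asadi and Chatterjee placed the approximation of the value of concurrent reachability and mean-payoff games in TFNP, using witnesses that are checked by one application of the Bellman operator~\cite{AC26}, and a polynomial-time algorithm is given in~\cite{Pol26}. Here we consider equilibria of games with many players, and address the following questions.

\paragraph{Rounding a profile} We show that every stationary profile, whether it is an equilibrium or not, can be replaced by a floating-point profile of polynomial size with almost the same payoffs and almost the same best-response values. The rounding in~\cite{FM13,ABCT25} relies on bounds from real algebraic geometry. Our argument is elementary. All the relevant quantities are governed by ratios of multilinear polynomials with nonnegative coefficients, and so it is enough to preserve the relative size of monomials. This is a system of linear conditions on the exponents, and such a system has a small solution.

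\paragraph{Certifying a profile} We describe short certificates for upper bounds on the value of an MDP with floating-point probabilities. A certificate orders the states by their values and approximates the {\em gaps\/} between consecutive values. The certificates do the same job as the witnesses of~\cite{AC26}, which deal with the same obstacle of doubly-exponentially close values. We give a short direct proof of the form we need.

\paragraph{Deciding approximate constrained existence} Combining the two, we obtain our main result: the approximate problem is in NP, and is thus NP-complete. The upper bound applies well beyond the setting of~\cite{ABCT25}. The game may be concurrent, each player may have her own reachability, safety, Rabin, Streett, discounted, or mean-payoff objective, and the promise may be about an $\eta$-NE rather than an exact one. The NP witness includes the approximate equilibrium, so the search problem is in FNP.

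\paragraph{The role of the error and of the constraints} One may hope that a large constant $\eps$ makes the problem easy. We show that for $k$ players it is NP-hard for every fixed $\eps<1-\frac1k$, even when the game is turn-based, has terminal reachability objectives, and the only constraint is that Player~1 wins almost surely. In particular, there is no $\eps<1$ for which the problem is easy for all numbers of players, unless $\mathrm{PTIME}=\mathrm{NP}$. The bound is nearly tight: for such games and lower-bound constraints, the problem is in PTIME when $\eps\geq 1-\frac1{k+1}$. Finally, in two-player concurrent parity games, the problem is NP-hard for every $\eps<\frac12$ with no constraints at all.

\section{Preliminaries}
\label{prelim}

For $k\geq 1$, let $[k]=\{1,\ldots,k\}$. For a real number $x$, let $x^+=\max\{x,0\}$. Logarithms are to base $2$, and rational numbers are given in binary.

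\subsection{Games}

A {\em game\/} $\G$ has a set $[k]$ of players, a set $V$ of $n$ states, and an initial state $v_0$. In each state $v$, Player~$i$ has a finite nonempty set $A_i(v)$ of actions. For every {\em joint action\/} $a\in A(v)=\prod_{i}A_i(v)$, the description of $\G$ lists a rational distribution $\delta(v,a)$ on $V$. The game is {\em turn-based\/} if in each state at most one player has more than one action. A state is {\em absorbing\/} if it cannot be left.

A {\em play\/} is an infinite sequence $v_0,v_1,\ldots$ of states. Each player has an {\em objective}, which maps plays to $[0,1]$ and is of one of the following types.
\begin{itemize}
\item A {\em reachability\/} objective is given by a set $T\subseteq V$, and pays $1$ if the play visits $T$ and $0$ otherwise. A {\em safety\/} objective is the complement of a reachability objective.
\item A {\em Rabin\/} objective is given by a list of pairs $\tup{E,F}$ of sets of states. A set $C\subseteq V$ satisfies it if $C\cap E=\emptyset$ and $C\cap F\neq\emptyset$ for some pair. The objective pays $1$ if the set of states visited infinitely often satisfies it, and $0$ otherwise. A {\em Streett\/} objective is the complement of a Rabin objective. B\"uchi, co-B\"uchi, and parity objectives are special cases.
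\item A {\em discounted\/} objective is given by rational rewards $r:V\to[0,1]$ and a rational $\lambda\in(0,1)$, and pays $\lambda\sum_{t\geq 0}(1-\lambda)^t r(v_t)$.
\item A {\em mean-payoff\/} objective is given by rational rewards $r:V\to[0,1]$, and pays $\liminf_{t\to\infty}\frac1t\sum_{j<t}r(v_j)$.
\end{itemize}
The terminal rewards of~\cite{ABCT25} are mean-payoff objectives in which only absorbing states have nonzero rewards. We say that a game is {\em simple\/} if it is turn-based and the objective of each player is to reach a set of absorbing states.

A {\em strategy\/} for Player~$i$ maps each finite sequence of states that ends in $v$ to a distribution on $A_i(v)$. It is {\em stationary\/} if this distribution depends only on $v$, and is {\em positional\/} if, in addition, it always picks a single action. For a {\em profile\/} $\sigma=\tup{\sigma_1,\ldots,\sigma_k}$ of strategies, let $\pay_i(\sigma)$ be the expected payoff of Player~$i$. Let $\best_i(\sigma)$ be the supremum of her expected payoff when $\sigma_i$ is replaced by an arbitrary strategy, not necessarily a stationary one. Her {\em regret\/} is $\best_i(\sigma)-\pay_i(\sigma)$, and $\sigma$ is an $\eps$-NE if all the regrets are at most $\eps$.

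\subsection{The Approximate Constrained-Existence Problem}

An instance of the {\em approximate constrained-existence\/} problem (ACE, for short) consists of a game $\G$ and rational numbers $l_i,u_i\in[0,1]$ for $i\in[k]$, $\eta\geq 0$, and $\eps\in(0,1]$. For $\xi\geq 0$, a {\em $\xi$-solution\/} is a stationary $(\eta+\xi)$-NE $\sigma$ such that $l_i-\xi\leq\pay_i(\sigma)\leq u_i+\xi$ for all $i\in[k]$. The instance is {\em positive\/} if it has a $0$-solution, and is {\em negative\/} if it has no $\eps$-solution. The problem of~\cite{ABCT25} has $\eta=0$.

As usual for promise problems, ACE is in a class if some language in the class contains all the positive instances and no negative one. It is NP-hard if there is a polynomial-time reduction that maps satisfiable formulas to positive instances and unsatisfiable ones to negative instances.

\subsection{Markov Decision Processes}

An {\em MDP\/} is a one-player game, in which we allow real transition probabilities. An {\em end component\/} is a nonempty set $C$ of states for which we can choose, in each state of $C$, a nonempty set of actions, so that the chosen actions never leave $C$ and make $C$ strongly connected. Note that the end components depend only on which transition probabilities are positive. In a Markov chain, they are the bottom strongly connected components.

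\begin{fact}[\cite{Put94}]
\label{positional}
An MDP with a reachability, discounted, or mean-payoff objective has a positional strategy that is optimal from all states.\footnote{For mean payoff, this is usually stated for the lower limit of the expected averages. By Fatou's lemma, the latter bounds the expected payoff from above, and for positional strategies the two coincide.}
\end{fact}

\begin{fact}[\cite{dA97,CdAH05}]
\label{ec}
Consider an MDP with a Rabin or a Streett objective, and let $W$ be the union of the end components that satisfy the objective. Then, $W$ can be computed in polynomial time, and the maximal probability of satisfying the objective equals the maximal probability of reaching~$W$.
\end{fact}

It is convenient not to normalize probabilities. A {\em weighted MDP\/} $\M$ has a set $S$ of states, an initial state $s_0\in S$, and two additional absorbing states $\top$ and $\bot$. Let $S^+=S\cup\{\top,\bot\}$. For every $s\in S$, action $c$ of $s$, and $t\in S^+$, it has a weight $p(s,c,t)\geq 0$. The weights $p(s,c,\cdot)$ are not all zero, and the action $c$ leads from $s$ to $t$ with probability proportional to $p(s,c,t)$. We write $\val(s)$ for the maximal probability of reaching $\top$ from $s$, and $\val(\M)$ for $\val(s_0)$. No action increases the value in expectation. Thus, for all $s$ and $c$,
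\begin{equation}
\label{bellman}
\sum_{t\in S^+}p(s,c,t)\cdot(\val(t)-\val(s))\leq 0.
\end{equation}

Consider a positional strategy $\tau$ in $\M$, and let $U\subseteq S$ be the set of states from which $\top$ is reached with a positive probability under $\tau$. A {\em forest\/} is a function $F:U\to S^+$ with no cycles, and in particular with no fixed points. Its weight is $p(F)=\prod_{s\in U}p(s,\tau(s),F(s))$. We say that $F$ {\em leads $s$ to $\top$\/} if iterating $F$ from $s$ ends in $\top$.

\begin{fact}[{\cite[Chapter 6, Section 3]{FW98}}]
\label{forest}
The probability of reaching $\top$ from $s$ under $\tau$ is $N_s/D$, where $D>0$ is the total weight of all the forests, and $N_s$ is the total weight of those that lead $s$ to $\top$.
\end{fact}

The formula is usually stated for probabilities. It holds for weights too, as scaling all the weights in one state of $U$ scales all the forests by the same factor.

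\subsection{Floating-Point Numbers}

A {\em floating-point number\/} is an expression $q\cdot 2^e$, where $q$ is rational, $e$ is an integer, and both are written in binary. A {\em sparse number\/} is a sum of floating-point numbers, given as a list. A product of floating-point numbers is a floating-point number, and two sparse numbers can be added, subtracted, and multiplied exactly in polynomial time. They can also be compared exactly. This is a known gap argument (see~\cite{CKS99}), which we recall in Appendix~\ref{app sign}.

\begin{lem}
\label{sign}
The sign of a sparse number can be computed in polynomial time.
\end{lem}

A {\em support\/} is a set $Z$ of triples $\tup{v,i,c}$ with $c\in A_i(v)$ that contains at least one triple for each $v$ and $i$. A vector $w\in\mathbb{R}_{>0}^Z$ induces the stationary profile $\sigma^w$ in which Player~$i$ takes $c$ in $v$ with probability proportional to $w_{v,i,c}$, and takes no action outside $Z$. A {\em floating-point profile\/} is a profile $\sigma^w$, given by $Z$ and $w$, in which for all $j\in Z$ we have $w_j=\rho_j\cdot 2^{-y_j}$, for a rational $\rho_j\in[1,2)$ and an integer $y_j\geq 0$.

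\section{From Profiles to MDPs}
\label{sec mdp}

In order to check that a profile is a solution, we need upper bounds on $\pay_i$, on $1-\pay_i$, and on $\best_i$, for all $i\in[k]$. We call these $3k$ functions the {\em quantities\/} of $\G$. In this section we show that once the support is fixed, each quantity is the value of a weighted MDP whose weights are polynomials in $w$. For mean-payoff objectives this holds only in the limit, and so the polynomials have one more variable, $\mu$, which tends to $0$.

Let $K$ be the product of the denominators of all the numbers in $\G$, and let $d=\max_v|A(v)|$. For a stationary profile $\sigma$, let $\pi(\sigma)=\frac1K\cdot\min_v\prod_{i\in[k]}\pi_{v,i}$, where $\pi_{v,i}$ is the smallest positive probability that $\sigma_i$ uses in $v$. Note that $\pi(\sigma)$ bounds from below every positive transition probability under $\sigma$, also after one player switches to a positional strategy.

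\begin{lem}
\label{to mdp}
Given $\G$, a support $Z$, and a quantity $g$, we can construct in polynomial time a weighted MDP $\M_g(w,\mu)$ over the states $V$ such that the following hold.
\begin{enumerate}
\item The weights in a state $v$ are multilinear polynomials in $\mu$ and the variables $w_{v,i,c}$ of this state. Their coefficients are nonnegative integers, and for each action of $v$, the coefficients of all its weights sum to at most $2K^2d$.
\item For all $w\in\mathbb{R}_{>0}^Z$ and $\mu>0$, we have $|g(\sigma^w)-\val(\M_g(w,\mu))|\leq 2\mu n\cdot\pi(\sigma^w)^{-n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be a quantity of Player~$i$. If $g=\best_i$, we call all the players but $i$ {\em fixed}, and the actions in $v$ are $A_i(v)$. Otherwise, all the players are fixed, and each state has one dummy action. For an action $c$ in $v$, let $A(v,c)$ be the set of joint actions in which the fixed players take actions from $Z$, and Player~$i$, if she is not fixed, takes $c$. For $a\in A(v,c)$, let $w_a$ be the product of $w_{v,j,a_j}$ over the fixed players $j$. Define
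\[
q(v,c,u)=\sum_{a\in A(v,c)}w_a\cdot K\,\delta(v,a)(u)\qquad\text{and}\qquad q(v,c)=\sum_{u\in V}q(v,c,u)=K\sum_{a\in A(v,c)}w_a.
\]
Normalizing the weights $q(v,c,\cdot)$ gives exactly the MDP $\N$ in which the fixed players follow $\sigma^w$. We continue according to the objective of Player~$i$.

For a Rabin or a Streett objective, let $W$ be the union of the end components of $\N$ that satisfy it. If $g=1-\pay_i$, we take instead those that do not satisfy it. The set $W$ depends on $Z$ but not on $w$. We obtain $\M_g$ from the weights $q(v,c,u)$ by letting all the actions of the states in $W$ lead to $\top$, with weight $1$. By Fact~\ref{ec}, we have $\val(\M_g)=g(\sigma^w)$. For a reachability or a safety objective with a set $T$, we first make the states of $T$ absorbing in $\N$, using self-loops of weight $1$. The objective then becomes a B\"uchi or a co-B\"uchi one, and we proceed in the same way.

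For a discounted objective, we let $p(v,c,u)=K(1-\lambda)\,q(v,c,u)$ for $u\in V$, and
\[
p(v,c,\top)=K\lambda\, r(v)\,q(v,c),\qquad p(v,c,\bot)=K\lambda\,(1-r(v))\,q(v,c).
\]
Thus, in each step the process stops with probability $\lambda$, and if it stops in $v$, it moves to $\top$ with probability $r(v)$. For every positional strategy, the probability of reaching $\top$ is then the expected discounted payoff. If $g=1-\pay_i$, we swap $\top$ and $\bot$. By Fact~\ref{positional}, again $\val(\M_g)=g(\sigma^w)$.

For a mean-payoff objective, we let $p(v,c,u)=q(v,c,u)$ for $u\in V$, and
\[
p(v,c,\top)=\mu\, r(v)\,q(v,c),\qquad p(v,c,\bot)=\mu\,(1-r(v))\,q(v,c),
\]
again swapping $\top$ and $\bot$ if $g=1-\pay_i$. This is the discounted construction for $\lambda=\frac{\mu}{1+\mu}\leq\mu$. As we prove in Appendix~\ref{app mp}, in a Markov chain with $n$ states whose positive probabilities are at least $\pi$, the discounted payoff and the mean payoff differ by at most $2\lambda n\pi^{-n}$. Applying this to each positional strategy and using Fact~\ref{positional} gives the second item.

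In all cases, the first item is immediate from the definition of the weights.
\end{proof}

\section{Rounding a Profile}
\label{sec round}

In this section we show that floating-point profiles of polynomial size suffice. Rounding the mantissas is easy. The exponents, however, may be arbitrarily large, and a tiny probability cannot be replaced by $0$, as it may compete with other tiny probabilities. We replace the exponents by small ones that behave in the same way in all the relevant comparisons. The idea of shrinking a vector while preserving its products with all short integer vectors goes back to Frank and Tardos~\cite{FT87}.

\begin{lem}
\label{compress}
For every $x\in\mathbb{N}^m$ and integer $B\geq 1$, there is $y\in\mathbb{N}^m$ whose entries are at most $(m+2)!\cdot(B+1)$, such that for all $c\in\{-1,0,1\}^m$, if $|c\cdot x|\leq B$ then $c\cdot y=c\cdot x$, and if $c\cdot x>B$ then $c\cdot y>B$.
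\end{lem}

\begin{proof}
Together with $y\geq 0$, the conditions form a system $Ay\leq b$ in which the entries of $A$ are in $\{-1,0,1\}$ and those of $b$ are integers of absolute value at most $B+1$. The system has the integer solution $x$. By~\cite[Theorem 17.1]{Sch86}, it then has an integer solution whose entries are at most $(m+1)\Delta$ in absolute value, where $\Delta$ is the largest absolute value of a subdeterminant of $[A\ b]$. Regardless of the number of rows, $\Delta\leq(m+1)!\cdot(B+1)$.
\end{proof}

\begin{thm}{\bf [Rounding]}
\label{rounding}
For every stationary profile $\sigma$ in $\G$ and every $\theta\in(0,1]$, there is a floating-point profile $\sigma'$, of size polynomial in the size of $\G$ and $\log\frac1\theta$, such that $|g(\sigma)-g(\sigma')|\leq\theta$ for all the quantities $g$ of $\G$.
\end{thm}

\begin{proof}
Let $Z$ be the support of $\sigma$, let $m=|Z|$, and let $b=\lceil n\log(2K^2d)\rceil$. We say that a function on $\mathbb{R}_{>0}^Z$ is {\em tame\/} if it has the form
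\[
f(w)=\frac{\sum_{J\subseteq Z}N_J\cdot\prod_{j\in J}w_j}{\sum_{J\subseteq Z}D_J\cdot\prod_{j\in J}w_j},
\]
for integers $0\leq N_J\leq D_J$ with $1\leq\sum_J D_J\leq 2^b$.

We first claim that for every quantity $g$, the function $w\mapsto g(\sigma^w)$ is a maximum of finitely many tame functions. Consider a positional strategy $\tau$ in $\M_g(w,\mu)$. The set $U$ in Fact~\ref{forest} is the same for all positive $w$ and $\mu$. Hence, the probability of reaching $\top$ under $\tau$ is $N(w,\mu)/D(w,\mu)$, for polynomials $N$ and $D$ with nonnegative integer coefficients, where each coefficient of $N$ is at most the corresponding one of $D$. A forest takes one weight from each state in $U$, and each variable $w_j$ appears in one state only. So, by Lemma~\ref{to mdp}, both polynomials are multilinear in $w$, and the coefficients of $D$ sum to at most $2^b$. Let $\mu^e$ be the lowest power of $\mu$ in $D$. No lower power appears in $N$. Thus, as $\mu\to0$, the ratio $N/D$ tends to the ratio of the coefficients of $\mu^e$, which is tame. By Lemma~\ref{to mdp} and Fact~\ref{positional}, $g(\sigma^w)$ is the maximum of these limits over all $\tau$, and the claim follows.

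Let $w\in(0,1]^Z$ list the probabilities in $\sigma$, so $\sigma=\sigma^w$. It is enough to find a short vector $w'$ such that $|f(w)-f(w')|\leq\theta$ for all tame functions $f$. Let $B=b+m+\lceil\log(2m/\theta)\rceil$. Write $w_j=\rho_j\cdot2^{-x_j}$, with $\rho_j\in[1,2)$ and $x_j\in\mathbb{N}$. Let $\rho'_j$ be $\rho_j$ rounded down to a multiple of $2^{-B}$, let $y$ be obtained from $x$ and $B$ by Lemma~\ref{compress}, and let $w'_j=\rho'_j\cdot 2^{-y_j}$. Then, $\sigma'=\sigma^{w'}$ is a floating-point profile, and each entry of $w'$ has $O(B+m\log m)$ bits.

Consider a tame function $f$. For $J\subseteq Z$, let $x(J)=\sum_{j\in J}x_j$ and $\rho(J)=\prod_{j\in J}\rho_j$, and similarly for $y$ and $\rho'$. Among the sets $J$ with $D_J>0$, let $J_0$ minimize $x(J)$. For each such set $J$, let
\[
a_J=\rho(J)\cdot2^{x(J_0)-x(J)}\qquad\text{and}\qquad a'_J=\rho'(J)\cdot2^{y(J_0)-y(J)}.
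\]
Note that $x(J)-x(J_0)=c\cdot x$ and $y(J)-y(J_0)=c\cdot y$ for the same $c\in\{-1,0,1\}^Z$. If $c\cdot x\leq B$, then the two powers of $2$ are equal and are at most $1$, and so $|a_J-a'_J|\leq|\rho(J)-\rho'(J)|\leq m2^{m-B}$. Otherwise, both $a_J$ and $a'_J$ are in $[0,2^{m-B}]$, and the same bound holds.

Let $\hat N=\sum_J N_Ja_J$ and $\hat D=\sum_J D_Ja_J$, and define $\hat N'$ and $\hat D'$ from the $a'_J$ in the same way. Then, $f(w)=\hat N/\hat D$ and $f(w')=\hat N'/\hat D'$. Both $|\hat N-\hat N'|$ and $|\hat D-\hat D'|$ are at most $2^b\cdot m2^{m-B}\leq\theta/2$. Also, $\hat D\geq a_{J_0}\geq 1$ and $\hat N'\leq\hat D'$. Hence,
\[
|f(w)-f(w')|\leq\frac{|\hat N-\hat N'|}{\hat D}+\frac{\hat N'}{\hat D'}\cdot\frac{|\hat D-\hat D'|}{\hat D}\leq\theta.\qedhere
\]
\end{proof}

\section{Certifying a Profile}
\label{sec cert}

In this section we certify upper bounds on the quantities of a floating-point profile. The standard certificate for an upper bound on $\val(\M)$ is a function that satisfies~\eqref{bellman}. When the weights are sparse numbers, the value function may need exponentially many bits. Rounding it, and allowing a small additive error in~\eqref{bellman}, does not help, as the process may run for doubly-exponentially many steps and the errors add up.

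Observe, however, that~\eqref{bellman} involves only differences of values. If each difference is known up to a factor $\gamma$, then we can attribute the error to the weights. By Fact~\ref{forest}, changing each weight by a factor $\gamma$ changes the value by a factor of at most $\gamma^{|S|}$, no matter how long the process runs. This consequence of the forest formula was used for stochastic games by Solan~\cite{Sol03}.

Consider a weighted MDP $\M$ and $\gamma\geq1$. A {\em $\gamma$-potential\/} for $\M$ is a function $\varphi:S^+\to\mathbb{R}_{\geq0}$ such that $\varphi(\top)>0$, and for all $s\in S$ and actions $c$ of $s$,
\begin{equation}
\label{potential}
\sum_{t\in S^+}p(s,c,t)\cdot(\varphi(t)-\varphi(s))^+\ \leq\ \gamma\cdot\sum_{t\in S^+}p(s,c,t)\cdot(\varphi(s)-\varphi(t))^+.
\end{equation}

\begin{prop}
\label{sound}
If $\varphi$ is a $\gamma$-potential for $\M$, then $\val(\M)\leq\gamma^{|S|}\cdot\varphi(s_0)/\varphi(\top)$.
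\end{prop}

\begin{proof}
Let $\M'$ be obtained from $\M$ by multiplying by $\gamma$ every weight $p(s,c,t)$ with $\varphi(t)<\varphi(s)$. Fix an optimal positional strategy $\tau$ of $\M$. By~\eqref{potential}, when $\tau$ is played in $\M'$, the values of $\varphi$ along the play form a nonnegative supermartingale. Hence, $\top$ is reached in $\M'$ with probability at most $\varphi(s_0)/\varphi(\top)$.

The same weights are positive in $\M$ and in $\M'$, so they have the same forests, and the weight of each forest is multiplied by a factor between $1$ and $\gamma^{|S|}$. Let $N/D$ and $N'/D'$ be the expressions of Fact~\ref{forest} for $s_0$ in $\M$ and in $\M'$. Then, $N\leq N'$ and $D'\leq\gamma^{|S|}D$, and so $\val(\M)=N/D\leq\gamma^{|S|}\cdot N'/D'$.
\end{proof}

\begin{prop}
\label{complete}
Let $\M$ be a weighted MDP whose weights are sparse numbers, and let $\gamma\in(1,2]$. There is a $\gamma$-potential $\varphi$ for $\M$ with $\varphi(s_0)/\varphi(\top)\leq\gamma\cdot\val(\M)$, whose values are sparse numbers of size polynomial in the size of $\M$ and $\log\frac1{\gamma-1}$.
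\end{prop}

\begin{proof}
Let $0=x_0<x_1<\cdots<x_h=1$ be the distinct values of the states in $S^+$, and let $\Delta_j=x_j-x_{j-1}$. By keeping the leading $O(1+\log\frac1{\gamma-1})$ bits of $\Delta_j$, we get a floating-point number $\Delta'_j$ with $\Delta_j/\gamma\leq\Delta'_j\leq\Delta_j$. For a state $s$ with $\val(s)=x_j$, let $\varphi(s)=\Delta'_1+\cdots+\Delta'_j$.

Whenever $\val(t)\geq\val(s)$, the difference $\val(t)-\val(s)$ is a sum of gaps, and so
\[
\tfrac1\gamma\cdot(\val(t)-\val(s))\ \leq\ \varphi(t)-\varphi(s)\ \leq\ \val(t)-\val(s).
\]
Thus, the left-hand side of~\eqref{potential} is at most $\sum_tp(s,c,t)(\val(t)-\val(s))^+$, and its right-hand side is at least $\sum_tp(s,c,t)(\val(s)-\val(t))^+$. So,~\eqref{potential} follows from~\eqref{bellman}. Also, $\varphi(s_0)\leq\val(\M)$ and $\varphi(\top)\geq1/\gamma$.

It remains to bound the exponents. Let $L$ be the size of $\M$. All the exponents in $\M$ are at most $2^L$ in absolute value. So, after multiplying all the weights by one constant, which does not change the values, we may assume that they are integers bounded by $H=2^{2^{O(L)}}$. Apply Fact~\ref{forest} to a positional strategy that is optimal from all states. It shows that all the values are integer multiples of $1/D$, for an integer $D\leq(|S^+|\cdot H)^{|S|}$. Hence, $\Delta_j\geq2^{-2^{O(L)}}$, and the exponent of $\Delta'_j$ has polynomially many bits.
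\end{proof}

We can now certify bounds on the quantities of a game.

\begin{thm}{\bf [Certification]}
\label{certify}
There is a polynomial-time algorithm that gets a game $\G$, a floating-point profile $\sigma$, a quantity $g$, rational numbers $z$ and $\theta\in(0,1]$, and a certificate, such that the following hold.
\begin{enumerate}
\item If $g(\sigma)\leq z$, then some certificate of polynomial size is accepted.
\item If some certificate is accepted, then $g(\sigma)\leq z+\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma=\sigma^w$, with $w_j=\rho_j2^{-y_j}$, and let $Y=\max_jy_j$. Every positive probability of Player~$i$ in a state $v$ is at least $2^{-Y-1}/|A_i(v)|$. Hence, $\pi(\sigma)\geq2^{-E}$, for $E=k(Y+1)+\lceil\log(Kd)\rceil$. Let $\mu=2^{-nE-\lceil\log(8n/\theta)\rceil}$, and note that this is a floating-point number of polynomial size. The algorithm constructs $\M=\M_g(w,\mu)$, whose weights are sparse numbers. By Lemma~\ref{to mdp}, we have $|g(\sigma)-\val(\M)|\leq\theta/4$.

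Let $\gamma=1+\frac{\theta}{4(n+1)}$. A certificate is a function $\varphi$ from $V\cup\{\top,\bot\}$ to sparse numbers. It is accepted iff it is a $\gamma$-potential for $\M$ and
\[
\gamma^n\cdot\varphi(v_0)\leq(z+\tfrac34\theta)\cdot\varphi(\top).
\]
By Lemma~\ref{sign}, we can find the signs of all the differences $\varphi(t)-\varphi(s)$ in polynomial time. Then, each of the conditions is a comparison of two sparse numbers of polynomial size.

If $\varphi$ is accepted, then $\val(\M)\leq z+\frac34\theta$ by Proposition~\ref{sound}, and so $g(\sigma)\leq z+\theta$. Conversely, assume that $g(\sigma)\leq z$, and let $\varphi$ be as in Proposition~\ref{complete}. Since $\gamma^{n+1}\leq e^{\theta/4}\leq1+\theta/2$ and $\val(\M)\leq1$, we have
\[
\gamma^n\cdot\varphi(v_0)/\varphi(\top)\leq\gamma^{n+1}\cdot\val(\M)\leq\val(\M)+\theta/2\leq z+\tfrac34\theta,
\]
and $\varphi$ is accepted.
\end{proof}

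\section{Deciding Approximate Constrained Existence}
\label{sec decide}

In this section we determine the complexity of ACE. We say that an instance has only {\em demands\/} if $\eta=0$ and $u_i=1$ for all $i\in[k]$. It is {\em unconstrained\/} if, in addition, $l_i=0$ for all $i\in[k]$. Table~\ref{results} lists the results.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\textbf{Games} & \textbf{Constraints} & \textbf{Error} & \textbf{Complexity}\\
\midrule
all & all & part of the input & NP-complete\\
 & & & Theorems~\ref{in np} and~\ref{hard}\\
\midrule
simple, $k\geq2$ players & demands & fixed $\eps<1-\frac1k$ & NP-complete\\
 & & & Theorem~\ref{hard}\\
\midrule
simple, $k$ players & demands & $\eps\geq1-\frac1{k+1}$ & PTIME\\
 & & & Theorem~\ref{easy}\\
\midrule
concurrent parity, $2$ players & none & fixed $\eps<\frac12$ & NP-complete\\
 & & & Theorem~\ref{unconstrained}\\
\end{tabular}
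\caption{The complexity of ACE.}
\label{results}
\end{table}

\subsection{The upper bound}

\begin{thm}
\label{in np}
ACE is in NP. Moreover, there is a polynomial-time verifier that accepts a witness of polynomial size for every positive instance, and every witness it accepts includes a floating-point $\eps$-solution.
\end{thm}

\begin{proof}
Let $\theta=\eps/6$. A witness consists of a floating-point profile $\sigma'$, rational numbers $z_1,\ldots,z_k$, and, for each $i\in[k]$, certificates for the three claims
\[
\pay_i(\sigma')\leq z_i+2\theta,\qquad 1-\pay_i(\sigma')\leq1-z_i+2\theta,\qquad\best_i(\sigma')\leq z_i+\eta+2\theta.
\]
The verifier checks that $l_i-\theta\leq z_i\leq u_i+\theta$, and checks the certificates as in Theorem~\ref{certify}, with error $\theta$.

Assume that there is a $0$-solution $\sigma$. Let $\sigma'$ be as in Theorem~\ref{rounding}, and let $z_i$ be $\pay_i(\sigma)$ rounded down to a multiple of $\theta$. Then, $l_i-\theta\leq z_i\leq u_i$ and $|\pay_i(\sigma')-z_i|\leq2\theta$. Also,
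\[
\best_i(\sigma')\leq\best_i(\sigma)+\theta\leq\pay_i(\sigma)+\eta+\theta\leq z_i+\eta+2\theta.
\]
Thus, all the claims are true, and so they have certificates of polynomial size.

Assume now that a witness is accepted. By Theorem~\ref{certify}, we have $|\pay_i(\sigma')-z_i|\leq3\theta$ and $\best_i(\sigma')\leq z_i+\eta+3\theta$. Hence, $l_i-4\theta\leq\pay_i(\sigma')\leq u_i+4\theta$, and the regret of Player~$i$ is at most $\eta+6\theta$. So, $\sigma'$ is an $\eps$-solution.
\end{proof}

\subsection{Large errors}

We turn to lower bounds. As in the reduction of~\cite{UW11} for exact equilibria, a stationary strategy of one player encodes a truth assignment, and the threat of a deviation keeps the assignment consistent. In order to tolerate a large error, we place both the test of the clauses and the test of consistency in a loop, and use several players who compete for the prize of exposing an inconsistency.

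\begin{lem}
\label{gadget}
Given a CNF formula $\psi$, a number $k\geq2$ in unary, and a rational $\alpha\in(0,\frac14]$, we can construct in polynomial time a simple $k$-player game $\G_\psi$ such that the following hold.
\begin{enumerate}
\item For all stationary profiles $\sigma$, we have $\sum_i\pay_i(\sigma)\leq1+2(k-1)\alpha$.
\item If $\psi$ is satisfiable, then there is a stationary NE $\sigma$ with $\pay_1(\sigma)=1$.
\item If $\psi$ is not satisfiable, then for all stationary profiles $\sigma$ with $\pay_1(\sigma)>\alpha$, we have $\best_j(\sigma)\geq1-\alpha$ for all $j\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ have $m\geq1$ clauses, all nonempty. Let $\kappa=\frac{\alpha^2}{2k}$ and $\beta=\frac{\alpha\kappa}{m}$. The states of $\G_\psi$ are an initial state $h$, states $h_2,\ldots,h_k$, the clauses, the literals, and absorbing states $t_0,t_1,\ldots,t_k,t_*$. The objective of Player~$i$ is to reach $\{t_i,t_*\}$. The transitions are as follows.
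\begin{itemize}
\item From $h$, the play moves to one of $h_2,\ldots,h_k$, uniformly at random.
\item In $h_j$, Player~$j$ may {\em pass}. The play then moves to $t_*$ with probability $2\alpha\beta$, to $t_1$ with probability $(1-2\alpha)\beta$, and otherwise to a uniformly random clause.
\item In $h_j$, Player~$j$ may instead {\em challenge\/} a variable $x$. The play then moves to $t_j$ with probability $\alpha$, and otherwise to $x$ or to $\neg x$, with equal probabilities.
\item In a clause, Player~1 moves to one of its literals.
\item In a literal, Player~1 may {\em confirm}, which leads to $h$, or {\em deny}, which leads to $t_0$.
\end{itemize}
Intuitively, Player~1 has to confirm some literal of each clause. As her strategy is stationary, she then confirms it also after a challenge.

A {\em round\/} starts in $h$ and lasts until the play returns to $h$ or is absorbed. In the latter case, we call it {\em final}. Under a stationary profile, the rounds are independent and identically distributed, and each is final with a positive probability.

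For the first item, note that $t_*$ is the only state in which more than one player wins, and that it is reached with probability $2\alpha\cdot\pay_1(\sigma)\leq2\alpha$.

For the second item, fix a satisfying assignment. Let Player~1 move from each clause to a true literal, confirm the true literals, and deny the false ones. Let the other players pass. Then, $\pay_1=1$, and $\pay_j=2\alpha$ for $j\geq2$. Consider the function that is $1$ on $t_j$ and $t_*$, is $0$ on the other absorbing states and on the false literals, and is $2\alpha$ elsewhere. Its expectation is unchanged by every move of the profile, and after a challenge of Player~$j$ it is $\alpha+(1-\alpha)\alpha\leq2\alpha$. It is therefore a supermartingale under every strategy of Player~$j$, and so $\best_j\leq2\alpha$.

For the third item, let $e$ be the probability that a round is final under $\sigma$. A round ends in $\{t_1,t_*\}$ with probability at most $\beta$, and so $\pay_1(\sigma)\leq\beta/e$. As $\pay_1(\sigma)>\alpha$, we get $e<\kappa/m$.

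We claim that for some variable $x$, both $x$ and $\neg x$ are denied with probability less than $\kappa$. Otherwise, choose for each variable a literal that is denied with probability at least $\kappa$, and consider the assignment in which the chosen literals are false. Since $\psi$ is not satisfiable, some clause contains only chosen literals. So, after a pass, the round is final with probability at least $\beta+(1-\beta)\kappa/m\geq\kappa/m$. After a challenge, it is final with probability at least $\alpha\geq\kappa/m$. This contradicts $e<\kappa/m$.

Now, let Player~$j$ deviate and always challenge $x$. A round then ends in $t_j$ with probability $a=\frac{\alpha}{k-1}$. The probability that it visits $h_j$ and ends in $t_0$ is at most $\kappa$. The probability that it avoids $h_j$ and is final is the same as under $\sigma$, and so is at most $e\leq\kappa$. Hence,
\[
\best_j(\sigma)\geq\frac{a}{a+2\kappa}\geq1-\frac{2\kappa}{a}\geq1-\alpha.\qedhere
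\]
\end{proof}

\begin{thm}
\label{hard}
For every fixed $k\geq2$ and rational $0<\eps<1-\frac1k$, ACE is NP-complete for simple $k$-player games, already when $\eta=0$ and the only constraint is $l_1=1$.
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{in np}. For the lower bound, map a formula $\psi$ to $\G_\psi$, with $\alpha=\frac14(1-\frac1k-\eps)$. If $\psi$ is satisfiable, the instance is positive. Assume that $\psi$ is not satisfiable and that $\sigma$ is an $\eps$-solution. Then, $\pay_1(\sigma)\geq1-\eps=\frac1k+4\alpha$. By the first item of Lemma~\ref{gadget}, there is $j\geq2$ with
\[
\pay_j(\sigma)\leq\frac{1+2(k-1)\alpha-\frac1k}{k-1}=\frac1k+2\alpha.
\]
By the third item, $\best_j(\sigma)\geq1-\alpha$. So, the regret of Player~$j$ is at least $1-\frac1k-3\alpha=\eps+\alpha$, which is impossible in an $\eps$-solution.
\end{proof}

The bound on $\eps$ cannot be improved by much. The argument is in the spirit of the constant-error algorithms for games in normal form~\cite{DMP09,HRS08}, in which strategies are mixed with best responses. In order to keep the strategies stationary, we use the following.

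\begin{fact}[\cite{EKVY08}]
\label{multi}
Consider an MDP and sets $T_1,\ldots,T_k$ of absorbing states. Call a vector $z\in[0,1]^k$ achievable if some strategy reaches each $T_i$ with probability at least $z_i$. The set of achievable vectors is convex, each of them is achieved by a stationary strategy, and achievability can be decided in polynomial time.
\end{fact}

\begin{thm}
\label{easy}
For simple $k$-player games, instances with only demands, and $\eps\geq1-\frac1{k+1}$, ACE is in PTIME.
\end{thm}

\begin{proof}
As the game is turn-based, we can view it as an MDP in which one controller acts for all the players, and the stationary strategies of the controller are the stationary profiles. We answer ``yes'' iff $\tup{l_1,\ldots,l_k}$ is achievable in this MDP. Clearly, we answer ``yes'' on positive instances. It is left to show that if a stationary profile $\sigma^1$ meets the demands, then there is an $\eps$-solution.

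We may assume that some player gets more than $\eps$ in $\sigma^1$. Indeed, otherwise $l_i\leq\eps$ for all $i$, and every profile meets the demands up to $\eps$. Then, either $\sigma^1$ is an $\eps$-NE and we are done, or some player gets more than $\eps$ by a positional deviation, and we replace $\sigma^1$ by the resulting profile.

We construct stationary profiles $\sigma^1,\sigma^2,\ldots$ such that in $\sigma^r$ at least $r$ players get more than $\eps/r$, and $\pay_i(\sigma^r)\geq\pay_i(\sigma^1)/r$ for all $i$. In particular, $r\leq k$. Since $\eps/r\geq\eps/k\geq1-\eps$, these $r$ players have regret less than $\eps$. So, if $\sigma^r$ is not an $\eps$-NE, then some other player $j$ has a deviation that results in a profile $\tau$ with $\pay_j(\tau)>\eps$. By Fact~\ref{multi}, applied to the MDP that Player~$j$ faces in $\sigma^r$, she has a stationary strategy that results in a profile $\sigma^{r+1}$ with
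\[
\pay_i(\sigma^{r+1})\geq\frac{r\cdot\pay_i(\sigma^r)+\pay_i(\tau)}{r+1}\qquad\text{for all }i\in[k].
\]
This profile has both the required properties.

Thus, $\sigma^r$ is an $\eps$-NE for some $r\leq k$. Unless every profile meets the demands up to $\eps$, we have not replaced $\sigma^1$, and so $\pay_i(\sigma^r)\geq l_i/k\geq l_i-\eps$. In both cases, $\sigma^r$ is an $\eps$-solution.
\end{proof}

\subsection{Games without constraints}

In concurrent games, the demand on the payoff of Player~1 can be built into the game. As in~\cite{HS20}, we let her opt out to a subgame that has no stationary equilibrium. The subgame we use is of the kind that shows the need for infinite memory in concurrent B\"uchi games~\cite{dAH00}.

\begin{thm}
\label{unconstrained}
For every fixed rational $0<\eps<\frac12$, ACE is NP-complete for unconstrained instances with two players, one with a B\"uchi objective and one with a co-B\"uchi objective.
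\end{thm}

\begin{proof}
Again, the upper bound is Theorem~\ref{in np}. Consider the game $\mathcal{H}$ with an initial state $s$, a state $s'$ that leads back to $s$, and absorbing states $\mathit{win}$ and $\mathit{lose}$. In $s$, Player~1 chooses $\mathit{wait}$ or $\mathit{stop}$, and Player~2 chooses $0$ or $1$. The joint actions $\tup{\mathit{wait},0}$, $\tup{\mathit{wait},1}$, $\tup{\mathit{stop},0}$, and $\tup{\mathit{stop},1}$ lead to $s$, $s'$, $\mathit{win}$, and $\mathit{lose}$, respectively. Player~1 wins if $\{s',\mathit{win}\}$ is visited infinitely often, and Player~2 wins otherwise.

In $\mathcal{H}$, each player can win almost surely against every stationary strategy of the other. Indeed, if Player~2 takes $1$ with a positive probability, then Player~1 always waits, and otherwise she stops. If Player~1 stops with a positive probability, then Player~2 always takes $1$, and otherwise always takes $0$.

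Given a formula $\psi$, let $\G_\psi$ be as in Lemma~\ref{gadget}, with $k=2$ and $\alpha=\frac14(1-2\eps)$. We add an initial state in which Player~1 chooses between $\G_\psi$ and $\mathcal{H}$. Her objective is to visit $\{t_1,t_*,s',\mathit{win}\}$ infinitely often, and that of Player~2 is to eventually stay in $\{t_2,t_*,s,\mathit{lose}\}$.

If $\psi$ is satisfiable, then choosing $\G_\psi$ and following the NE from Lemma~\ref{gadget}, with arbitrary stationary choices in $\mathcal{H}$, is a stationary NE. Assume that $\psi$ is not satisfiable and that $\sigma$ is a stationary $\eps$-NE. As Player~1 can move to $\mathcal{H}$, we have $\best_1(\sigma)=1$, and so $\pay_1(\sigma)\geq1-\eps$. We distinguish between two cases.

If the restriction of $\sigma$ to $\G_\psi$ gives Player~1 at most $\alpha$, then with probability at least $1-\eps-\alpha$ the play enters $\mathcal{H}$ and she wins there. By changing his strategy in $\mathcal{H}$ only, Player~2 then gains at least $1-\eps-\alpha>\eps$. Otherwise, by the third item of Lemma~\ref{gadget}, Player~2 can get at least $1-\alpha$ in each of the two subgames, and so $\best_2(\sigma)\geq1-\alpha$. By the first item, $\pay_2(\sigma)\leq1+2\alpha-\pay_1(\sigma)\leq\eps+2\alpha$. So, his regret is at least $1-\eps-3\alpha=\eps+\alpha$. In both cases, $\sigma$ is not an $\eps$-NE, and thus the instance is negative.
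\end{proof}

\appendix

\section{Proof of Lemma~\ref{sign}}
\label{app sign}

After multiplying by a common denominator and sorting, the number is $\sum_{j=1}^rq_j2^{e_j}$, where the $q_j$ are integers and $e_1\geq\cdots\geq e_r$. Let $\ell\geq1$ be the least integer with $2^\ell>\sum_j|q_j|$. Split the list into blocks, by cutting between $j$ and $j+1$ whenever $e_j-e_{j+1}\geq\ell$. The exponents in one block differ by at most $r\ell$. So, the sum of a block whose last exponent is $e$ is $Q\cdot2^e$, for an integer $Q$ that can be computed in polynomial time.

If $Q=0$ for all the blocks, the number is $0$. Otherwise, consider the first block with $Q\neq0$. Its sum is at least $2^e$ in absolute value, whereas all the later terms together are at most $2^{e-\ell}\sum_j|q_j|<2^e$ in absolute value. Hence, the number has the sign of~$Q$.\qed

\section{Details of the Mean-Payoff Case in Lemma~\ref{to mdp}}
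\label{app mp}

We need a quantitative version of the standard fact that the discounted payoff tends to the mean payoff.

\begin{prop}
Consider a Markov chain with $n$ states, rewards in $[0,1]$, and a transition matrix $P$ whose positive entries are at least $\pi$. For every state and every $\lambda\in(0,1)$, the expected $\lambda$-discounted payoff and the expected mean payoff differ by at most $2\lambda n\pi^{-n}$.
\end{prop}

\begin{proof}
Let $r$ be the vector of rewards, and let $g$ be the vector of expected mean payoffs. As the mean payoff does not depend on the first state of the play, $Pg=g$. Choose one state from each bottom strongly connected component, and let $X$ be the set of chosen states. Let $T\geq0$ be the time of the first visit to $X$. From every state, $X$ is reached within $n$ steps with probability at least $\pi^n$, and so the expectation of $T$ is at most $n\pi^{-n}$. Define
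\[
h(s)=\mathbb{E}_s\Big[\sum_{t<T}\big(r(v_t)-g(v_t)\big)\Big].
\]
Then, $|h(s)|\leq n\pi^{-n}$.

We claim that $h=r-g+Ph$. For $s\notin X$, this follows by conditioning on the first step. For $s\in X$, the left-hand side is $0$, and the right-hand side is the expected sum of $r-g$ from $s$ until the first return to $s$. On the component of $s$, the function $g$ is constant, and equals the expected reward until this return divided by the expected return time. So, the right-hand side is $0$ too.

Let $R=\lambda\sum_{t\geq0}(1-\lambda)^tP^t$. The matrix $R$ is stochastic, $Rg=g$, and the vector of expected discounted payoffs is $Rr$. From $R(I-(1-\lambda)P)=\lambda I$, we get $R(I-P)=\lambda(I-RP)$. Hence,
\[
Rr=Rg+R(I-P)h=g+\lambda(h-RPh).
\]
Since $RP$ is stochastic, each entry of $h-RPh$ is at most $2n\pi^{-n}$ in absolute value.
\end{proof}

\end{document}
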